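\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathrm m}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\tD}{\widetilde{\mathcal D}}

\begin{document}
\title{Hilbert transforms on Coxeter groups and buildings beyond the nested condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-commutative $L_p$-spaces, Cotlar identities, Coxeter groups, buildings, reflection centralizers}
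\subjclass[2020]{Primary: 46L52, 43A22; Secondary: 20E42, 20F55}

\begin{abstract}
Lu and Xia attached a Hilbert transform to every group acting on a building of type $(W,S)$ and every generator $u\in S$. They proved that it is $L_p$-bounded when $W$ satisfies a nested condition relative to $u$. We determine how far this hypothesis can be removed. For Coxeter groups it is not needed at all. For buildings of bounded thickness it can be replaced by the following weaker condition: the centralizer of some generator conjugate to $u$ is, up to finite index, generated by elements of $S$. For discrete groups acting with finite covolume on thick buildings, this condition is also necessary for boundedness at any single $p\neq2$.
\end{abstract}
\maketitle

\section*{Introduction}

The Hilbert transform on $\mathbb R$ is the Fourier multiplier with symbol $-i\,\mathrm{sgn}$. Cotlar \cite{Cot} derived its $L_p$-boundedness from an algebraic identity which allows one to pass from $p$ to $2p$. Mei and Ricard \cite{MR} found a non-commutative version of this identity on amalgamated free products. Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX} then expressed it in terms of the symbol. Let $G$ be a unimodular group, and let $m$ be a bounded function on $G$ which is left invariant under an open subgroup $G_0$. They showed that if
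\begin{equation}\label{eq:cotlar}
(m(h)-m(g))\,(m(g^{-1}h)-m(g^{-1}))=0\qquad (g\in G\setminus G_0,\ h\in G),
\end{equation}
then the Fourier multiplier $T_m$ is bounded on $L_p(\LL G)$ for $1<p<\infty$. Actions on trees provide such symbols.

Lu and Xia \cite{LX} replaced trees by buildings. Let $(W,S)$ be a Coxeter system of finite rank, with Coxeter matrix $(\mm_{st})$ and length function $l$. Let $G$ act on a building $(\Delta,\delta)$ of type $(W,S)$, preserving the Weyl distance $\delta$. Given $u\in S$ and a chamber $C_0$, their symbol is
\begin{equation}\label{eq:symbol}
m_G^u(g)=\begin{cases}1&\text{if } l(uw)>l(w),\\ -1&\text{if } l(uw)<l(w),\end{cases}
\qquad\text{where } w=\delta(C_0,gC_0).
\end{equation}
Theorems A and C of \cite{LX} state that $T_{m_G^u}$ is $L_p$-bounded for $1<p<\infty$ if $W$ satisfies the \emph{nested condition} relative to $u$. This condition is equivalent to $\mm_{ut}\in\{2,\infty\}$ for all $t\ne u$. It is shown in \cite{LX} to be optimal for the identity \eqref{eq:cotlar} on $W$, but this does not decide whether the multiplier is bounded when the condition fails. The later paper \cite{LX2} treats graph products of von Neumann algebras, where the underlying Coxeter group is right-angled. The purpose of the present paper is to find the exact condition for boundedness.

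\subsection*{Hilbert transforms on Coxeter groups}
When $G=\Delta=W$ and $C_0=1$, the symbol $m_W^u$ records the side of the wall $H_u$ on which a chamber lies. For general $W$, Theorem B of \cite{LX} bounds a different multiplier, obtained by restricting $m_W^u$ to a subgroup of finite index and copying it to the other cosets. No such modification is needed.

\begin{mainthm}\label{thmA}
For every Coxeter system $(W,S)$, every $u\in S$ and every $1<p<\infty$, the multiplier $T_{m_W^u}$ is completely bounded on $L_p(\LL W)$.
\end{mainthm}

\subsection*{Hilbert transforms on groups acting on buildings}
For thick buildings the answer depends on $(W,S,u)$. Write $T_s=\{t\in S:\mm_{st}=2\}$. The parabolic subgroup $W_{T_s}$ is contained in the centralizer $Z_W(s)$.

\begin{defn*}
A generator $u\in S$ is \emph{almost nested} if $[Z_W(s):W_{T_s}]<\infty$ for some $s\in S$ conjugate to $u$.
\end{defn*}

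The nested condition implies this property, and the converse fails; see Subsection \ref{sub:ex}. We say that $\Delta$ has \emph{bounded thickness} if its panels have bounded cardinality, and that it is \emph{thick} if every panel has at least three chambers.

\begin{mainthm}\label{thmB}
Let $\Delta$ be a building of type $(W,S)$ of bounded thickness, and let $u\in S$ be almost nested. Let $G$ be a unimodular locally compact group acting on $\Delta$ with open chamber stabilizers. Then, for every base chamber $C_0$ and every $1<p<\infty$, the multiplier $T_{m_G^u}$ is completely bounded on $L_p(\LL G)$.
\end{mainthm}

Our main result is that this condition is also necessary. The notion of finite covolume is recalled in Subsection \ref{sub:buildings}. It covers lattices, uniform or not, and all chamber-transitive actions, proper or not.

\begin{mainthm}\label{thmC}
Let $\Delta$ be a thick building of type $(W,S)$ of bounded thickness, and let $G$ be a discrete group acting on $\Delta$ with finite covolume. Fix $u\in S$ and a chamber $C_0$. The following are equivalent:
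\begin{enumerate}[\rm(i)]
\item $T_{m_G^u}$ is bounded on $L_p(\LL G)$ for some $p\in(1,\infty)\setminus\{2\}$;
\item $T_{m_G^u}$ is completely bounded on $L_p(\LL G)$ for every $p\in(1,\infty)$;
\item $u$ is almost nested.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{corD}
Let $\Delta$ and $G$ be as in Theorem \ref{thmC}, and let $p\in(1,\infty)\setminus\{2\}$.
\begin{enumerate}[\rm(i)]
\item If $W$ is infinite and irreducible and all $\mm_{st}$ are finite, then $T_{m_G^u}$ is unbounded on $L_p(\LL G)$ for every $u\in S$.
\item If $W$ is the reflection group of a compact hyperbolic polygon, then $T_{m_G^u}$ is bounded on $L_p(\LL G)$ if and only if $W$ satisfies the nested condition relative to $u$.
\end{enumerate}
\end{maincor}

Part (i) applies to all irreducible affine buildings of dimension at least two, including the exotic ones, and to infinite irreducible $2$-spherical Kac--Moody groups over finite fields. Theorem \ref{thmA} shows that thickness cannot be dropped from Theorem \ref{thmC}. Two limitations should be stated. The implication (i)$\Rightarrow$(iii) is proved only for discrete $G$, and we do not know whether it holds for non-discrete groups. Also, under the nested condition \cite{LX} allows infinite panels, which we do not consider.

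The positive results follow from one observation: the identity \eqref{eq:cotlar} may fail on any set on which some positive definite function equals $-1$. Such a function is an equivariant form of a strict vector colouring \cite{KMS}. For buildings we obtain it from an invariant random colouring of walls, a device used in another context by Agol \cite{Ag}. For the negative result, we show that projectivities along a wall produce a character of a submonoid of $G$ which violates a relation of $G$. We test it on products of $2\times2$ unitary matrices, as in the Rudin--Shapiro construction \cite{Ru}. This is a different obstruction from the Fefferman-type argument used for simple Lie groups by Parcet, de la Salle and Tablate \cite{PST}.

\section{Preliminaries}

\subsection{Non-commutative $L_p$-spaces}
We refer to \cite{PX}. For a unimodular group $G$, the space $L_p(\LL G)$ is defined by the Plancherel trace, and $T_m\lambda(a)=\lambda(ma)$ for $a\in C_c(G)$. The multiplier $T_m$ is \emph{completely bounded} on $L_p(\LL G)$ if the maps $\mathrm{id}\otimes T_m$ on $L_p(M_n\otimes\LL G)$ are bounded uniformly in $n$. If $\psi$ is continuous and positive definite, then $T_\psi$ is completely positive, with completely bounded norm at most $\psi(1)$ on every $L_p$. Sums, products and two-sided translates of symbols of bounded multipliers are again such symbols.

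\subsection{Coxeter groups}
Let $(\alpha_s)_{s\in S}$ be the simple roots in the Tits representation, and let $V_J$ be the span of $(\alpha_s)_{s\in J}$. Thus $l(xs)>l(x)$ if and only if $x\alpha_s>0$. For $K\subseteq S$ put $K^\perp=\bigcap_{k\in K}T_k$. We use the following standard facts.
\begin{enumerate}[(W1)]
\item The left descents of $x\in W$ generate a finite group, and so do its right descents. If $J$ consists of left descents of $x$, then $x$ has a reduced expression beginning with the longest element $w_J$ of $W_J$.
\item Two generators are conjugate if and only if they are joined by an \emph{odd path}, that is, a path in the Coxeter diagram all of whose labels are odd.
\item Let $W_K$ be infinite and irreducible. Then $[W_K:W_I]=\infty$ for $I\subsetneq K$ \cite[Proposition 2.43]{AB}. If $x^{-1}\alpha_k$ is a simple root for all $k\in K$, then $x\in W_{K^\perp}$ \cite[Proposition 5.5]{Deo}.
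\item If $x$ is the shortest element of $W_KxW_J$, then $W_K\cap xW_Jx^{-1}=W_{K\cap xJx^{-1}}$ \cite[Lemma 2.25]{AB}.
\end{enumerate}

We identify $W$ with the set of chambers of its Coxeter complex. Each reflection $r$ has a wall $H_r$, which cuts $W$ into two half-spaces. A gallery is minimal if and only if it crosses no wall twice. Distinct walls $H_r,H_{r'}$ \emph{cross} if $rr'$ has finite order. If they do not cross, then one of the four intersections of their half-spaces is empty. We call $H_{r'}$ \emph{oblique} to $H_r$ if $rr'\ne r'r$.
\begin{enumerate}[(W1)]\setcounter{enumi}{4}
\item There is a normal subgroup $W_0$ of finite index in $W$ such that distinct walls in the same $W_0$-orbit never cross \cite[Lemma 14.1.8]{Dav}, \cite{DJ}.
\end{enumerate}
A family $\mathcal H$ of pairwise non-crossing walls cuts $W$ into pieces, which are the vertices of a \emph{dual tree} with edge set $\mathcal H$. Let $\theta$ send a chamber to its piece. Then $d(\theta x,\theta y)$ is the number of walls of $\mathcal H$ separating $x$ from $y$.

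\subsection{Buildings}\label{sub:buildings}
We refer to \cite[Chapter 5]{AB}. Put $d=l\circ\delta$. For a residue $R$, let $\pi_R:\Delta\to R$ be the projection, and put $d(R,D)=d(\pi_RD,D)$. If $R'\subseteq R$, then $\pi_{R'}=\pi_{R'}\pi_R$. For an $s$-panel $P$ and $C\in P$, the set
\[
\pi_P^{-1}(C)=\{D: l(s\delta(C,D))>l(\delta(C,D))\}
\]
is called an \emph{$s$-wing}, following the terminology of \cite{Cap}. Thus $m_G^u(g)=1$ if and only if $gC_0$ lies in the $u$-wing defined by $C_0$.

For an $s$-panel $P$ and a $t$-panel $Q$, let $\delta(P,Q)$ be the shortest element of $\delta(P\times Q)$. The panels are \emph{parallel} if $\delta(P,Q)\alpha_t=\alpha_s$. In that case $\pi_P|_Q$ is a bijection with inverse $\pi_Q|_P$, and $\delta(\pi_PE,E)=\delta(P,Q)$ for all $E\in Q$. Otherwise $\pi_P$ is constant on $Q$.

Suppose that $P,Q$ are parallel. Put $x=\delta(P,Q)$ and $y=\delta(\pi_QD,D)$ for a chamber $D$. Then
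\begin{equation}\label{eq:compose}
l(xy)=l(x)+l(y)\quad\Longrightarrow\quad \pi_PD=\pi_P\pi_QD\ \text{ and }\ \delta(\pi_PD,D)=xy.
\end{equation}
Indeed, $\delta(\pi_P\pi_QD,D)=xy$ and $(xy)^{-1}\alpha_s=y^{-1}\alpha_t>0$.

If the panels are finite, then $\mathrm{Aut}(\Delta,\delta)$ is locally compact for the topology of pointwise convergence, with compact open chamber stabilizers. Let $\bar G$ be the closure of the image of $G$, and let $\mu$ be a Haar measure on it. We say that $G$ acts with \emph{finite covolume} if $\bar G$ is unimodular and
\[
\sum_{C\in G\backslash\Delta}\mu(\bar G_C)^{-1}<\infty.
\]
This holds if the stabilizers $G_C$ are finite and $\sum_{G\backslash\Delta}|G_C|^{-1}<\infty$. It also holds if $G$ is chamber-transitive, since $\bar G$ is then generated by compact panel stabilizers.

\section{Hilbert transforms on Coxeter groups}

\subsection{A Cotlar identity up to a positive definite function}
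The induction below is the one in \cite{MR,GPX}. The new ingredient is the function $\psi$.

\begin{prop}\label{prop:cotlar}
Let a unimodular group $G$ act on a set $\Delta$ with open stabilizers. Let $f:\Delta\to\{\pm1\}$ be a function whose stabilizer $G_0$ is open, and let $C\in\Delta$. Suppose that there is a continuous positive definite function $\psi$ on $G$ such that, for every $g\in G\setminus G_0$ with $\psi(g)\ne-1$,
\begin{equation}\label{eq:cot2}
(f(E)-f(gC))\,(f(g^{-1}E)-f(g^{-1}C))=0\qquad\text{for all }E\in\Delta.
\end{equation}
Then, for every $D\in\Delta$, the symbol $m_D(g)=f(gD)$ defines a completely bounded multiplier on $L_p(\LL G)$ for $1<p<\infty$.
\end{prop}

\begin{proof}
Let $c_q$ be the supremum over $D$ of the completely bounded norms on $L_q$. Then $c_2=1$, and $c_q\geq 1$ for all $q$. Put $k=1+\psi(1)$. We show that $c_{2q}\le5kc_q$ for $q\ge2$. The result then follows by interpolation and duality.

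Write $m=m_D$, $n=m_C$ and $\check n(g)=n(g^{-1})$. Since $T_{\check n}x=(T_nx^*)^*$, the norm of $T_{\check n}$ on $L_q$ is at most $c_q$ at every matrix level. Let $x=\lambda(a)$, where $a$ is matrix-valued, continuous and compactly supported. Put $y=T_mx$ and
\[
z=T_{\check n}(yx^*)+T_n(xy^*)-T_nT_{\check n}(xx^*).
\]
The Fourier coefficient of $yy^*$ at $g$ is $\int m(h)m(g^{-1}h)\,a(h)a(g^{-1}h)^*\,dh$. If $g\in G_0$, it equals that of $xx^*$. If $g$ satisfies \eqref{eq:cot2}, then
\[
m(h)m(g^{-1}h)=\check n(g)m(h)+n(g)m(g^{-1}h)-n(g)\check n(g),
\]
so it equals that of $z$. At every other $g$ we have $1+\psi(g)=0$. Let $\mathsf E=T_{1_{G_0}}$. As $T_\psi$ is completely positive,
\[
0\le yy^*\le T_{1+\psi}(yy^*)=T_{1+\psi}\big(z-\mathsf Ez+\mathsf E(xx^*)\big).
\]
If $\|x\|_{2q}=1$, H\"older's inequality gives
\[
\|y\|_{2q}^2\le k(2\|z\|_q+1)\le k\big(4c_q\|y\|_{2q}+2c_q^2+1\big).
\]
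Since $\|y\|_{2q}$ is finite, it is at most $5kc_q$.
\end{proof}

\subsection{Arbitrary Coxeter groups}

\begin{proof}[Proof of Theorem \ref{thmA}]
We apply Proposition \ref{prop:cotlar} with $\Delta=W$, $f=m_W^u$, $C=D=1$ and $\psi=[W:W_0]1_{W_0}-1$. The function $\psi$ is the character of the representation of $W$ on $\ell_2(W/W_0)\ominus\mathbb C$, so it is positive definite. It remains to check \eqref{eq:cot2} for $g\in W_0\setminus G_0$.

If $gH_u=H_u$, then $f(g^{-1}h)=-f(h)$ and $f(g)=f(g^{-1})=-1$, and \eqref{eq:cot2} is clear. Otherwise the two walls do not cross, by (W5). Hence there are signs $\epsilon,\epsilon'$ such that no $h\in W$ satisfies both $f(h)=\epsilon$ and $f(g^{-1}h)=\epsilon'$. The chambers $g$ and $gu$ lie on the same side of $H_u$ and on opposite sides of $gH_u$, so $\epsilon=-f(g)$. In the same way, the chambers $1$ and $u$ show that $\epsilon'=-f(g^{-1})$. This is \eqref{eq:cot2}.
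\end{proof}

\section{The almost nested condition}

Fix $u\in S$, and let $O$ be the set of generators conjugate to $u$. In this section we show that an almost nested generator gives a tree decomposition of $S$, and that any other generator gives a periodic gallery along $H_u$.

\subsection{Moving along a wall}
We use the description of reflection centralizers from \cite{Deo,BH,Al}. Let
\[
\WW_u=\{x\in W: x^{-1}\alpha_u\text{ is a simple root}\}.
\]
This is the set of chambers adjacent to $H_u$ on its positive side. The \emph{type} of $x\in\WW_u$ is the $o\in O$ with $x\alpha_o=\alpha_u$, and then $\WW_u=x\WW_o$. The stabilizer $Z_u^+$ of $\alpha_u$ has index two in $Z_W(u)$. It acts freely on $\WW_u$, with one orbit for each type.

For $t\neq o$ with $\mm_{ot}<\infty$, put $\nu(o,t)=o\,w_{\{o,t\}}=tot\cdots$, an element of length $\mm_{ot}-1$. If $x\in\WW_u$ has type $o$, then $x\nu(o,t)\in\WW_u$. Its type is $o$ if $\mm_{ot}$ is even and $t$ if $\mm_{ot}$ is odd. We call this step a \emph{move}. The walls crossed in a move cross each other. If $\mm_{ot}=2$, the move crosses a single wall, which is not oblique to $H_u$. If $\mm_{ot}\ge3$, the first wall crossed is oblique to $H_u$, and we call the move \emph{oblique}.

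\begin{lem}\label{lem:moves}
Any two elements of $\WW_u$ are joined by a sequence of moves forming a minimal gallery.
\end{lem}

\begin{proof}
Let $x\ne y$ have types $o,o'$, and put $g=x^{-1}y$. Then $g\alpha_{o'}=\alpha_o$, so $og=go'$ is longer than $g$. Let $t$ be a left descent of $g$. Then $t\ne o$, and both $o$ and $t$ are left descents of $og$. By (W1), $\mm_{ot}<\infty$ and $g=\nu(o,t)g'$ with $l(g)=l(\nu(o,t))+l(g')$. We conclude by induction.
\end{proof}

Call a subset of $\WW_u$ \emph{convex} if it is the intersection of $\WW_u$ with a family of half-spaces.

\begin{lem}\label{lem:helly}
Let $L\le Z_u^+$. Let $\mathcal H_1,\dots,\mathcal H_k$ be $L$-invariant families, each consisting of pairwise non-crossing walls, with dual trees $\mathcal T_i$ and maps $\theta_i$. Suppose that $\mathcal T_i'\subseteq\mathcal T_i$ is an $L$-invariant subtree which meets every non-empty $L$-invariant subtree. Then every non-empty $L$-invariant convex set $Y\subseteq\WW_u$ contains an element $x$ with $\theta_i(x)\in\mathcal T_i'$ for all $i$.
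\end{lem}

\begin{proof}
A move crosses at most one wall of $\mathcal H_1$. By Lemma \ref{lem:moves}, $\theta_1(Y)$ is therefore the vertex set of an $L$-invariant subtree. Hence $Y\cap\theta_1^{-1}(\mathcal T_1')$ is non-empty. It is also convex and $L$-invariant, so we may repeat the argument with $\mathcal H_2,\dots,\mathcal H_k$.
\end{proof}

\begin{prop}\label{prop:dichotomy}
The generator $u$ is almost nested if and only if
\begin{itemize}
\item[$(*)$] the number of walls oblique to $H_u$ which separate two elements of $\WW_u$ is uniformly bounded.
\end{itemize}
If $u$ is not almost nested, then there are $s\in O$ and $v,w\in W$ with $v\alpha_s=\alpha_u$ and $w\alpha_s=\alpha_s$ such that:
\begin{enumerate}[\rm(a)]
\item $l(vw^n)=l(v)+n\,l(w)$ for all $n\ge0$;
\item $w=\nu(s,t)w'$, where $3\le\mm_{st}<\infty$ and $l(w)=l(\nu(s,t))+l(w')$;
\item every wall separating $1$ from $v$ has an infinite orbit under $\langle vwv^{-1}\rangle$.
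\end{enumerate}
\end{prop}

\begin{proof}
Condition $(*)$ does not change when $u$ is replaced by an element of $O$. If $[Z_W(s):W_{T_s}]<\infty$, then $\WW_s$ is a finite union of cosets $W_{T_s}x_i$. No wall oblique to $H_s$ separates two elements of $W_{T_s}$. So $(*)$ holds for $s$, with bound $2\max_i l(x_i)$.

Now let $u$ be arbitrary. Split each $W_0$-orbit of walls into those which are oblique to $H_u$ and the others. This partitions all walls into finitely many non-crossing families, each invariant under $Z_u^+\cap W_0$. Let $L$ be a subgroup of finite index of $Z_u^+\cap W_0$ which acts without inversions on all the dual trees. It is finitely generated, because it acts freely, with finitely many orbits, on the connected and locally finite graph of moves. By \cite[I.6.5]{Se}, one of the following two cases occurs.

\emph{Case 1: $L$ fixes a vertex in each tree dual to oblique walls.} Apply Lemma \ref{lem:helly} to the fixed subtrees of these trees. We obtain $x\in\WW_u$, of type $s$ say, such that no oblique wall separates $x$ from $zx$ for any $z\in L$. The moves from $x$ to $zx$ given by Lemma \ref{lem:moves} are then not oblique. Hence $x^{-1}Lx\subseteq W_{T_s}$, and $u$ is almost nested.

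\emph{Case 2: some $z\in L$ is hyperbolic on a tree dual to oblique walls.} Then $(*)$ fails for the pairs $1,z^n$. This completes the proof of the equivalence, and it remains to construct $v$ and $w$ in this case.

The walls separating two elements of $\langle z\rangle$ form finitely many $\langle z\rangle$-orbits. Choose $N\geq1$ such that $z^N$ preserves both sides of every wall in the finite orbits. Such a wall does not separate two elements of $\langle z^N\rangle$. After replacing $z$ by $z^N$, we may thus assume that every wall separating two elements of $\langle z\rangle$ has an infinite $\langle z\rangle$-orbit.

Let $Y$ be the intersection of $\WW_u$ with all half-spaces containing $\langle z\rangle$. Apply Lemma \ref{lem:helly} to $\langle z\rangle$, to $Y$, and to the axis or the fixed subtree of $z$ in each of the dual trees. Summing distances over the trees, we obtain $x\in Y$ with $d(x,z^nx)=n\,d(x,zx)$ for all $n\geq0$. Join $x$ to $zx$ as in Lemma \ref{lem:moves}. The $\langle z\rangle$-translates of these moves form a bi-infinite minimal gallery, and their endpoints lie in $Y$. One of the moves is oblique, by the choice of $z$. Shifting $x$ along the gallery, we may assume that an oblique move starts at $x$.

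The integers $l(z^nx)-n\,d(x,zx)$ are non-increasing in $n$ and bounded below, so they are constant for $n\ge k$, say. Put $v=z^kx$ and $w=v^{-1}zv$, and let $s$ be the type of $v$. Then (a) and (b) hold. Since $v\in Y$, every wall separating $1$ from $v$ separates two elements of $\langle z\rangle$. This gives (c).
\end{proof}

\subsection{A tree decomposition}
In this subsection $u$ is almost nested.

\begin{lem}\label{lem:clique}
Let $K\subseteq S$ be irreducible with $K\cap O\neq\emptyset$. If $\mm_{ot}<\infty$ for all $o\in K\cap O$ and $t\in K$, then $W_K$ is finite.
\end{lem}

\begin{proof}
Condition $(*)$ passes to $(W_K,K)$, for any generator in $K\cap O$. So we may assume that $K=S$. Choose $s\in O$ with $[Z_W(s):W_{T_s}]<\infty$, and put $J=T_s\cup\{s\}$. The set $\WW_s$ is a finite union of cosets $W_{T_s}x$. Among their shortest elements choose one, $x$, of maximal length, and let $o$ be its type.

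Let $t\neq o$ satisfy $x\alpha_t>0$. Then $x'=x\nu(o,t)\in\WW_s$ is longer than $x$, so it is not shortest in $W_{T_s}x'$. Hence $x^{-1}\alpha_j>0$ and $x'^{-1}\alpha_j<0$ for some $j\in T_s$. It follows that $x^{-1}\alpha_j$ is a root in $V_{\{o,t\}}$ other than $\pm\alpha_o$. Since $x\alpha_o=\alpha_s$, we get $x\alpha_t\in V_J$.

Put $I=\{t\in S:x\alpha_t\in V_J\}$. We have shown that $x\alpha_t<0$ for $t\notin I$. If $\beta$ is a positive root outside $V_I$, then $x\beta$ has a negative coordinate outside $J$, so $x\beta<0$. There are thus at most $l(x)$ such roots. The shortest elements of the cosets $yW_I$ then have length at most $l(x)$, so $[W:W_I]<\infty$. If $W$ were infinite, (W3) would give $I=S$, and hence $J=S$. Irreducibility would then force $S=\{s\}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cycle}
Let $K\subseteq S$. Suppose that every $o\in K\cap O$ has exactly two neighbours, meaning elements $t\in K\setminus\{o\}$ with $\mm_{ot}<\infty$, and that these two neighbours generate an infinite group. Then $\mm_{ot}=2$ for all such $o$ and $t$.
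\end{lem}

\begin{proof}
Given such a pair $(o,t)$, let $o'$ be the type reached by the move $\nu(o,t)$, and write $\{o,t\}=\{o',t'\}$. Then $t'$ is the last letter of $\nu(o,t)$. Let $t''$ be the other neighbour of $o'$. The map $(o,t)\mapsto(o',t'')$ is a composition of two involutions of a finite set. Iterating it therefore gives a periodic sequence of moves in $\WW_o$, starting at $1$.

We check by induction that this sequence is a minimal gallery. Suppose that it is minimal up to a chamber $x$ of type $o'$, so that $t'$ is a right descent of $x$. As $\mm_{t't''}=\infty$, (W1) shows that $t''$ is not a right descent of $x$. Neither is $o'$, since $x\alpha_{o'}>0$. So $x$ is shortest in $xW_{\{o',t''\}}$, and the next move adds to the length. If $\mm_{ot}\ge3$, the gallery crosses infinitely many oblique walls, which contradicts $(*)$.
\end{proof}

\begin{lem}\label{lem:essential}
Let $s\in O$ satisfy $[Z_W(s):W_{T_s}]<\infty$. Let $o\in O$, and let $K\subseteq T_o$ be irreducible with $W_K$ infinite. Then $K\subseteq T_s$, and $o$ is joined to $s$ by an odd path in $K^\perp$.
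\end{lem}

\begin{proof}
Choose $x$ with $xsx^{-1}=o$. We may take $x$ shortest in $W_KxW_{T_s}$. Since $W_K\subseteq Z_W(o)$, the group $W_K\cap xW_{T_s}x^{-1}$ has finite index in $W_K$. By (W4) and (W3), $x^{-1}Kx\subseteq T_s$. For $k\in K$ the root $x^{-1}\alpha_k$ is positive, so it is simple. By (W3), $x\in W_{K^\perp}$. Hence $K\subseteq T_s$, and $o,s$ are conjugate generators of $W_{K^\perp}$. Now apply (W2).
\end{proof}

\begin{prop}\label{prop:decomp}
There are a finite tree $\DD$ and subsets $K_a\subseteq S$, indexed by its vertices, such that:
\begin{enumerate}[\rm(D1)]
\item for each $t\in S$, the vertices $a$ with $t\in K_a$ form a non-empty subtree;
\item if $\mm_{tt'}<\infty$, then $\{t,t'\}\subseteq K_a$ for some $a$;
\item every irreducible component of $K_a$ which meets $O$ generates a finite group.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the graph on $S$ in which distinct $t,t'$ are adjacent if $\mm_{tt'}<\infty$ or if $t,t'\notin O$. We claim that $\Gamma$ has no induced cycle of length at least four.

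Suppose that there is one. Its vertices outside $O$ are pairwise adjacent, so it has consecutive vertices $b,o,o',c$ with $o,o'\in O$. We have $\mm_{bo'}=\mm_{oc}=\infty$, and Lemma \ref{lem:cycle} gives $\mm_{bo}=\mm_{oo'}=\mm_{o'c}=2$. Let $s$ be as in Lemma \ref{lem:essential}. Applied to $o'$ and $\{o,c\}$, that lemma gives an odd path $I\subseteq T_o$ from $o'$ to $s$. The set $I\cup\{b\}\subseteq T_o$ is irreducible and generates an infinite group. Applied to $o$ and $I\cup\{b\}$, the lemma gives $I\subseteq T_s$. This is absurd, since $s\in I$.

Thus $\Gamma$ is chordal. By \cite{Gav}, it is the intersection graph of a family $(\DD_t)_{t\in S}$ of non-empty subtrees of a finite tree $\DD$. Put $K_a=\{t:a\in\DD_t\}$. Then (D1) and (D2) hold. Each $K_a$ is a clique of $\Gamma$, so (D3) follows from Lemma \ref{lem:clique}.
\end{proof}

\subsection{Examples and counterexamples}\label{sub:ex}

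\begin{ex}\label{ex:nested}
Under the nested condition there are no oblique moves. Hence $Z_u^+=W_{T_u}$ by Lemma \ref{lem:moves}, and $u$ is almost nested.
\end{ex}

\begin{ex}
A generator with finite centralizer is almost nested. For instance, $\mathrm{PGL}_2(\mathbb Z)$ has generators $s,t,u$ with $\mm_{ut}=3$, $\mm_{su}=2$ and $\mm_{st}=\infty$. It satisfies the nested condition only relative to $s$. However, $Z_W(u)=\langle u,s\rangle$ is finite and $t$ is conjugate to $u$, so all three generators are almost nested.
\end{ex}

\begin{ex}
Let $S=\{u,t,a,b\}$ with $\mm_{ut}=3$, and let all labels not listed be $\infty$. If $\mm_{ua}=\mm_{ub}=2$, then $Z_u^+=\langle a,b\rangle$. So $u$ and $t$ are almost nested but not nested, and their centralizers are infinite. If instead $\mm_{ua}=\mm_{tb}=2$, then $u$ is not almost nested, by Lemma \ref{lem:cycle}. In the second case $W$ is virtually free, so the obstruction in Theorem \ref{thmC} is not a higher rank phenomenon.
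\end{ex}

\section{Hilbert transforms on groups acting on buildings}

\subsection{Sufficiency of the almost nested condition}
In this subsection $\Delta$ has bounded thickness and $u$ is almost nested. Fix $s\in O$ with $[Z_W(s):W_{T_s}]<\infty$, and fix $\DD$ and $(K_a)$ as in Proposition \ref{prop:decomp}.

Define a graph $\tD$ as follows. Its vertices are the pairs $(a,R)$, where $a$ is a vertex of $\DD$ and $R$ is a residue of type $K_a$. For each edge $\{a,b\}$ of $\DD$ and each residue $R_0$ of type $K_a\cap K_b$, there is an edge joining the vertices $(a,R)$ and $(b,R')$ with $R,R'\supseteq R_0$. This is the usual tree of a visual splitting; we include a proof that it is a tree.

\begin{lem}
The graph $\tD$ is a tree.
\end{lem}

\begin{proof}
The vertices whose residue contains a given chamber span a copy of $\DD$. The copies attached to adjacent chambers meet, so $\tD$ is connected. We show that the edge given by $\{a,b\}$ and $R_0$ disconnects it.

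Put $K=K_a\cap K_b$. Let $S_a$ be the union of the sets $K_c$ for $c$ on the $a$-side of $\DD$, and define $S_b$ likewise. By (D1) and (D2), $S_a\cap S_b=K$, and all labels between $S_a\setminus K$ and $S_b\setminus K$ are $\infty$. For $D\notin R_0$, the element $y(D)=\delta(\pi_{R_0}D,D)\ne1$ has no left descent in $K$. By (W1), its left descents lie all in $S_a\setminus K$ or all in $S_b\setminus K$. This assigns a side to $D$. If $D,D'\notin R_0$ are $t$-adjacent, then $y(D')\in\{y(D),y(D)t\}$. The two elements then share a left descent, so $D$ and $D'$ have the same side.

If $R\cap R_0=\emptyset$, give the vertex $(c,R)$ the common side of the chambers of $R$. Otherwise give it the side of $c$ in $\DD$. In the latter case $y(D)\in W_{K_c}$ for $D\in R\setminus R_0$, so these chambers again have the side of $(c,R)$. Hence an edge whose residue is not contained in $R_0$ joins two vertices of the same side. Among the remaining edges, only the chosen one joins vertices of different sides.
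\end{proof}

Let $\mathcal A$ be the set of $s$-wings, regarded as subsets of $\Delta$. A wing $X$ \emph{cuts} a residue if that residue meets both $X$ and its complement. Let $\tD_X$ be the set of vertices of $\tD$ whose residue is cut by $X$.

\begin{lem}\label{lem:subtrees}
Each $\tD_X$ is a non-empty subtree. There is $k\in\mathbb N$ such that every vertex of $\tD$ belongs to $\tD_X$ for at most $k$ wings $X\in\mathcal A$.
\end{lem}

\begin{proof}
Let $X=\pi_P^{-1}(C)$. It cuts a residue if and only if it cuts one of the panels of that residue. It cuts a panel $Q$ if and only if $Q$ is parallel to $P$, that is, $\delta(P,Q)\in\WW_s$ and the type of $Q$ is the type of $\delta(P,Q)$.

For a $t$-panel $Q$, the vertices $(a,R)$ with $Q\subseteq R$ form a non-empty subtree, by (D1). The set $\tD_X$ is the union of these subtrees over all $Q$ parallel to $P$. By Lemma \ref{lem:moves}, each such $Q$ is joined to $P$ by a chain of panels parallel to $P$, in which consecutive panels lie in a common spherical residue of rank two. By (D2), consecutive subtrees meet. So $\tD_X$ is connected.

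Next we bound the number of wings cutting a given panel $Q$. Write $\WW_s$ as a finite union of cosets $W_{T_s}x_i$, with $x_i$ shortest in its coset. If $P$ is an $s$-panel parallel to $Q$, then the residue of type $T_s\cup\{s\}$ containing $P$ has a chamber at distance at most $\max_il(x_i)$ from $Q$. The number of such residues is bounded. Each of them is the product of an $s$-panel and a building of type $T_s$, so all its $s$-panels define the same wings. The number of wings cutting $Q$ is therefore bounded.

Finally, let $(a,R)$ be a vertex. By (D3), $K_a=K'\sqcup K''$, where $K'$ and $K''$ commute, $W_{K'}$ is finite and $K''\cap O=\emptyset$. Fix a residue $R'\subseteq R$ of type $K'$. An $s$-wing cuts only panels with type in $O$, so it cuts no residue of type $K''$. Every such residue in $R$ meets $R'$. Hence a wing which cuts $R$ also cuts $R'$, and $R'$ has bounded cardinality.
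\end{proof}

\begin{lem}\label{lem:kernel}
There is an $\mathrm{Aut}(\Delta,\delta)$-invariant positive definite kernel $\kappa$ on $\mathcal A$ such that $\kappa(X,X')=-1$ whenever $X\ne X'$ and $\tD_X\cap\tD_{X'}\ne\emptyset$.
\end{lem}

\begin{proof}
For a vertex $\xi$ of $\tD$, put $\mathcal A_\xi=\{X:\xi\in\tD_X\}$, a set with at most $k$ elements. For a finite subtree $\mathcal F$, choose uniformly at random a map $c:\bigcup_{\xi\in\mathcal F}\mathcal A_\xi\to\mathbb Z/k$ which is injective on each $\mathcal A_\xi$, $\xi\in\mathcal F$.

Suppose that we add to $\mathcal F$ a vertex $\xi'$ adjacent to $\xi\in\mathcal F$. Since each $\tD_X$ is connected, the elements of $\mathcal A_{\xi'}$ which are already coloured are those of $\mathcal A_\xi\cap\mathcal A_{\xi'}$. They have distinct colours. So every colouring has the same non-zero number of extensions. It follows that the colourings exist and that their uniform distributions are consistent. Hence
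\[
\kappa(X,X')=k\,\mathbb P\big(c(X)=c(X')\big)-1=\mathbb E\sum_{j=1}^{k-1}e^{2\pi ij(c(X)-c(X'))/k}
\]
does not depend on the finite subtree meeting $\tD_X$ and $\tD_{X'}$ which is used to compute it. This kernel has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathcal B$ be the algebra of functions $f$ on $\Delta$ such that $g\mapsto f(gC_0)$ defines a completely bounded multiplier for all $1<p<\infty$.

We first show that $\mathcal B$ contains $f_X=2\cdot1_X-1$ for every $s$-wing $X=\pi_P^{-1}(C)$. The stabilizer of $X$ contains that of $C$, so it is open. The function $\psi(g)=\kappa(X,gX)$ is continuous and positive definite. Suppose that $gX\ne X$ and $\psi(g)\ne-1$. Then the subtrees $\tD_X$ and $\tD_{gX}$ are disjoint. Let $A$ be the component of $\tD\setminus\tD_X$ containing $\tD_{gX}$, and let $A'$ be the component of $\tD\setminus\tD_{gX}$ containing $\tD_X$. Every vertex lies in $A$ or in $A'$.

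The residues of the vertices in $A$ are not cut by $X$, and the residues of adjacent vertices intersect. So $f_X$ is constant on their union, which contains $gC$. Similarly, $f_{gX}$ equals $f_{gX}(C)$ on the residues of the vertices in $A'$. Thus every chamber $E$ satisfies $f_X(E)=f_X(gC)$ or $f_X(g^{-1}E)=f_X(g^{-1}C)$. Proposition \ref{prop:cotlar} gives $f_X\in\mathcal B$.

It remains to pass from $s$ to $u$. By (W2), it suffices to show the following: if $\mm_{oo'}$ is odd and $\mathcal B$ contains the indicators of all $o$-wings, then it contains those of all $o'$-wings. Let $R$ be a residue of type $\{o,o'\}$; it is finite. Two distinct chambers of $R$ are separated by a wall in some apartment of $R$. Since $\mm_{oo'}$ is odd, one of the two panels on this wall has type $o$, and the two chambers have different projections to it. Hence every fibre of $\pi_R$ is a finite intersection of $o$-wings. Every wing of an $o'$-panel of $R$ is a finite disjoint union of such fibres, so its indicator lies in $\mathcal B$.
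\end{proof}

\subsection{An obstruction to boundedness}
The next result does not involve buildings. It uses the finiteness of the trace, and it is the only place where the discreteness of $G$ is needed.

\begin{prop}\label{prop:obstruction}
Let $G$ be a discrete group and let $\PP\subseteq G$ be a submonoid. Let $\chi:G\to\mathbb C$ be a bounded function whose restriction to $\PP$ is a homomorphism into the unit circle. Suppose that there are $g_{00},g_{01},g_{10},g_{11}\in\PP$ with
\[
g_{00}^{-1}g_{01}=g_{10}^{-1}g_{11},\qquad \chi(g_{00})=\chi(g_{01})=\chi(g_{10})=1\ne\chi(g_{11}).
\]
Then $T_\chi$ is unbounded on $L_p(\LL G)$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{prop}

\begin{proof}
Suppose that $T_\chi$ is bounded. The function $\bar\chi$ satisfies the same hypotheses, so by duality and interpolation we may assume that $2<p\le4$. Put $r=p/2\in(1,2]$. Let $H$ be the group generated by $\PP$, and let $\tau$ be the trace of $\LL H$. We work in $M_2(\LL H)$, with its normalized trace $\tau_2$.

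The map $T=\mathrm{id}_{M_2}\otimes T_\chi$ is bounded on $L_p(M_2(\LL H))$. On the algebra $M_2(\mathbb C\PP)$ it is multiplicative and preserves the $L_2$-norm. Hence
\[
\mathcal S=\{T(U):U\in M_2(\mathbb C\PP)\text{ unitary}\}
\]
is a semigroup, its elements have $L_2$-norm one, and $M=\sup_{x\in\mathcal S}\|x\|_p$ is finite. The semigroup $\mathcal S$ contains the scalar unitary matrices and the unitaries $\mathrm{diag}(1,\lambda(h))$ for $h\in\PP$.

Put $\gamma=g_{00}^{-1}g_{01}$ and $c=(1-\chi(g_{11}))/2\ne0$, and let
\[
U_0=\frac1{\sqrt2}\begin{pmatrix}\lambda(g_{00})&\lambda(g_{01})\\ \lambda(g_{10})&-\lambda(g_{11})\end{pmatrix},\qquad
b=\begin{pmatrix}0&\lambda(\gamma)\\0&0\end{pmatrix}.
\]
The matrix $U_0$ is unitary. For $|\zeta|=1$, the element $v_\zeta=T(U_0)\,\mathrm{diag}(1,\zeta)$ of $\mathcal S$ satisfies
\[
v_\zeta^*v_\zeta=1+B_\zeta,\qquad B_\zeta=c\zeta b+\overline{c\zeta}\,b^*.
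\]
For $x\in\mathcal S$ and any unitary $V\in\mathcal S$, we therefore have
\[
\|x^*x\pm x^*V^*B_\zeta Vx\|_r=\|v_{\pm\zeta}Vx\|_p^2\le M^2.
\]
Let $0<\varepsilon<1$. The space $L_r$ is uniformly convex \cite[Section 5]{PX}, and $2cb=B_1-iB_i$. So if $\|x\|_p$ is close enough to $M$, then
\begin{equation}\label{eq:small}
\|x^*V^*bVx\|_r\le\varepsilon/2\qquad\text{for every unitary }V\in\mathcal S.
\end{equation}

Fix such an $x$, and let $e=1_{[1/2,\infty)}(xx^*)$. Since $\frac12\le\tau_2(xx^*e)\le M^2\tau_2(e)^{1-1/r}$, we have $\tau_2(e)\ge\eta$ for some $\eta>0$ depending only on $M$ and $r$. Moreover $e=xa$ with $\|a\|_\infty\le\sqrt2$, so \eqref{eq:small} gives $\|eV^*bVe\|_r\le\varepsilon$. This operator is a contraction and $r\le2$. Writing $f=VeV^*=(f_{ij})$, we get
\[
\tfrac12\,\tau\big(f_{11}\lambda(\gamma)^*f_{00}\lambda(\gamma)\big)=\|eV^*bVe\|_2^2\le\varepsilon^r\le\varepsilon.
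\]
Take $V=\mathrm{diag}(1,\lambda(h))A$ with $h\in\PP$ and $A\in U(2)$, and put $e^A=AeA^*$. Then
\begin{equation}\label{eq:average}
\tau\big(\lambda(h)e^A_{11}\lambda(h)^*\,\lambda(\gamma)^*e^A_{00}\lambda(\gamma)\big)\le2\varepsilon\qquad(h\in\PP).
\end{equation}

Let $\mathsf Z$ be the trace-preserving conditional expectation onto the centre of $\LL H$. Consider the $L_2$-closed convex hull of $\{\lambda(h)e_{11}^A\lambda(h)^*:h\in\PP\}$. Its unique element of minimal norm is fixed by conjugation by $\PP$, so it is central. It equals $\mathsf Z(e^A_{11})$, because $\mathsf Z$ is constant on the hull. Thus \eqref{eq:average} gives
\[
\tau\big(\mathsf Z(e^A_{11})\,\mathsf Z(e^A_{00})\big)\le2\varepsilon\qquad(A\in U(2)).
\]
For a positive $2\times2$ matrix $N$ with eigenvalues $n_1,n_2$, integration against the Haar measure gives
\[
\int_{U(2)}(ANA^*)_{00}(ANA^*)_{11}\,dA=\int_0^1(\theta n_1+(1-\theta)n_2)((1-\theta)n_1+\theta n_2)\,d\theta\ge\frac{(n_1+n_2)^2}6.
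\]
Apply this pointwise on the spectrum of the centre, with $N=(\mathsf Z(e_{ij}))$. By the Cauchy--Schwarz inequality,
\[
2\varepsilon\ge\tfrac16\,\tau\big(\mathsf Z(e_{00}+e_{11})^2\big)\ge\tfrac16(2\eta)^2.
\]
This is false for small $\varepsilon$.
\end{proof}

\subsection{Necessity of the almost nested condition}
We need two more lemmas. The first belongs to the theory of projectivities of generalized polygons; compare \cite{Kn}. We view a residue of type $\{s,t\}$ as a bipartite graph of diameter $\mm_{st}$ and girth $2\mm_{st}$, whose vertices are its panels and whose edges are its chambers. If $P$ has type $s$ and $Q$ is opposite to $P$, then $\delta(P,Q)=\nu(s,t)$. The projection between $P$ and $Q$ matches the first and the last edge of each geodesic joining them.

\begin{lem}\label{lem:polygon}
Let $R$ be a thick residue of type $\{s,t\}$ with $3\le n=\mm_{st}<\infty$. Let $P_0\subseteq R$ be an $s$-panel, and let $E,E'\in P_0$ be distinct. There are an $s$-panel $P_1$ and panels $Q_0,Q_1$ in $R$, with each $P_i$ opposite to each $Q_j$, such that $\pi_{P_0}\pi_{Q_0}\pi_{P_1}\pi_{Q_1}E=E'$.
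\end{lem}

\begin{proof}
Choose a third edge at $P_0$, with other end $N$. Choose a neighbour $P_1\ne P_0$ of $N$, and an edge $F$ at $P_1$ not containing $N$. The edge $E$, the path $P_0,N,P_1$ and the edge $F$ form a path of length $4\le n+1$, which lies in a cycle of length $2n$. Let $N'$ be the vertex opposite to $N$ on this cycle, and let $Q_1$ be a neighbour of $N'$ off the cycle. Then $Q_1$ is opposite to both $P_0$ and $P_1$. The edge $\{N',Q_1\}$ projects to $E$ in $P_0$ and to $F$ in $P_1$. Hence $\pi_{P_1}\pi_{Q_1}E=F$. The same construction with $E'$ in place of $E$ gives $Q_0$ with $\pi_{P_0}\pi_{Q_0}F=E'$.
\end{proof}

\begin{lem}\label{lem:recurrence}
Let $\Delta$ have finite panels, let $G$ act with finite covolume, and let $t_1\cdots t_N$ be a word in $S$. Form the directed graph on $\Delta\times\mathbb Z/N$ with an arrow $(C,i-1)\to(D,i)$ whenever $\delta(C,D)=t_i$. If there is a directed path from $(C,i)$ to $(D,j)$, then there is one from $(D,j)$ to $(gC,i)$ for some $g\in G$.
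\end{lem}

\begin{proof}
For $t\in S$, let $p_t$ be the Markov kernel which moves a chamber uniformly to one of its $t$-adjacent chambers. It is symmetric and $G$-invariant. The groups $G$ and $\bar G$ have the same orbits on pairs of chambers. By unimodularity, $\omega(C)=\mu(\bar G_C)^{-1}$ is a function on $G\backslash\Delta$, and
\[
\omega(C)\,|\bar G_CD|=\mu(\bar G_C\cap\bar G_D)^{-1}=\omega(D)\,|\bar G_DC|.
\]
Hence the kernel induced by $p_t$ on $G\backslash\Delta$ is reversible for the finite measure $\omega$. The Markov chain on $(G\backslash\Delta)\times\mathbb Z/N$ which applies $p_{t_1},\dots,p_{t_N}$ cyclically thus has a finite stationary measure of full support. All its states are recurrent, so accessibility between states is symmetric. Paths in the quotient lift to $\Delta\times\mathbb Z/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Theorem \ref{thmB} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Assume that (i) holds and that $u$ is not almost nested. Write $m=m_G^u$. Let $s,t,v$ and $w=\nu w'$ be given by Proposition \ref{prop:dichotomy}, where $\nu=\nu(s,t)$. Let $P_*$ be the $u$-panel of $C_0$. Choose a chamber $E_*$ with $\delta(C_0,E_*)=v$, and let $P$ be its $s$-panel. Then $P$ is parallel to $P_*$, and $\pi_{P_*}E_*=C_0$. Define
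\[
\PP=\{g\in G:\delta(P,gP)=w^{n(g)}\text{ for some integer }n(g)\ge0\},\qquad \rho(g)=\pi_P\circ g|_P.
\]
We have $w\alpha_s=\alpha_s$ and $l(w^n)=n\,l(w)$. By \eqref{eq:compose}, $\PP$ is a monoid, $n(\cdot)$ is additive, and $\rho:\PP\to\mathrm{Sym}(P)$ is a homomorphism. Since $P$ is finite, $\rho(\PP)$ is a group.

\medskip
\emph{Step 1. For distinct $E,E'\in P$, there are $g_{ij}\in\PP$ $(i,j\in\{0,1\})$ with $n(g_{ij})>0$ and}
\[
g_{00}^{-1}g_{01}=g_{10}^{-1}g_{11},\qquad\rho(g_{00})=\rho(g_{01})=\rho(g_{10})=1,\qquad\rho(g_{11})E=E'.
\]
Apply Lemma \ref{lem:polygon} to $P_0=P$, in its residue of type $\{s,t\}$. We use Lemma \ref{lem:recurrence} for the word formed by a reduced expression of $\nu$ followed by one of $w'$. All powers of this word are reduced. There is a directed path from $(E,0)$ to $(\pi_{Q_j}E,l(\nu))$. So there is $y_j\in G$ with
\[
\delta(Q_j,y_jP)\in\{w'w^n:n\ge0\}.
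\]
Put $F=\pi_{P_1}\pi_{Q_0}E$. There is a directed path from $(F,0)$ through $(\pi_{Q_0}E,l(\nu))$ to $(y_0E,0)$. By Lemma \ref{lem:recurrence} again, there is $x_1\in G$ with $\delta(P,x_1P_1)\in\{w^n:n\ge0\}$. Put $x_0=1$ and $h_{ij}=x_iy_j$.

Consecutive panels in the sequence $P,\ x_iP_i,\ x_iQ_j,\ h_{ij}P$ are parallel. Their Weyl distances have the form $w^n$, $\nu$, $w'w^{n'}$, whose lengths add. By \eqref{eq:compose}, $h_{ij}\in\PP$, $n(h_{ij})>0$ and
\[
\rho(h_{ij})=(\pi_Px_i|_{P_i})\circ(\pi_{P_i}|_{Q_j})\circ(\pi_{Q_j}y_j|_P).
\]
Consequently
\[
\sigma:=\rho(h_{00})\rho(h_{10})^{-1}\rho(h_{11})\rho(h_{01})^{-1}=\pi_{P_0}\pi_{Q_0}\pi_{P_1}\pi_{Q_1}|_P,
\]
and $\sigma E=E'$. Choose $b_0,b_1,a_1\in\PP$ with $\rho(b_j)=\rho(h_{0j})^{-1}$ and $\rho(a_1)=\rho(h_{00})\rho(h_{10})^{-1}$, and put $a_0=1$. The elements $g_{ij}=a_ix_iy_jb_j$ have the required properties, with $\rho(g_{11})=\sigma$. In particular, $\rho(\PP)$ is transitive on $P$.

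\medskip
\emph{Step 2. There are $g_*\in G$, $E^*\in P$ and $n_0\in\mathbb N$ such that, for $g\in\PP$ with $n(g)\ge n_0$,}
\begin{equation}\label{eq:detect}
m(gg_*)=1\iff\rho(g)E^*=E_*.
\end{equation}
The integer-valued function $g\mapsto d(P,gC_0)-n(g)l(w)$ on $\PP$ is bounded below by $-l(v)$. Let $g_*\in\PP$ minimize it, and put $D=g_*C_0$, $E^*=\pi_PD$ and $y=\delta(E^*,D)$. Let $g\in\PP$ and $n=n(g)$. By minimality, $d(P,gD)\ge n\,l(w)+l(y)$. There is a gallery from $P$ through $gE^*$ to $gD$ whose type is a reduced expression of $w^n$ followed by one of $y$. This gallery must be minimal, so $l(w^ny)=n\,l(w)+l(y)$.

Now join $1,\ v,\ vw^n,\ vw^ny$ by minimal galleries in $W$. By the last equality and Proposition \ref{prop:dichotomy}(a), a wall $H$ which is crossed twice is crossed in the first and in the last piece. Then $H$ separates $1$ from $v$, and $(vwv^{-1})^{-n}H$ separates $v$ from $vy$. By Proposition \ref{prop:dichotomy}(c), this happens for only finitely many $n$. So $l(vw^ny)=l(v)+n\,l(w)+l(y)$ when $n=n(g)$ is large. Two applications of \eqref{eq:compose} give
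\[
\pi_{P_*}(gD)=\pi_{P_*}(gE^*)=\pi_{P_*}\big(\rho(g)E^*\big).
\]
The map $\pi_{P_*}|_P$ is a bijection sending $E_*$ to $C_0$, so \eqref{eq:detect} follows.

\medskip
\emph{Step 3. Conclusion.} Let $F,F'\in P$. By Step 1, there are $a,b\in\PP$ with $\rho(b)E^*=F$ and $\rho(a)F'=E_*$. Multiplying $a$ by a power of $g_{00}$, we may assume that $n(a)\ge n_0$. By \eqref{eq:detect}, the function
\[
g\longmapsto\tfrac12\big(1+m(agbg_*)\big)
\]
coincides on $\PP$ with the indicator of $\{g:\rho(g)F=F'\}$. By (i), it is the symbol of a bounded multiplier on $L_p(\LL G)$. So every matrix coefficient of the permutation representation $\rho$ on $\ell_2(P)$ extends from $\PP$ to such a symbol on $G$.

Take $g_{ij}$ as in Step 1. Let $\xi\in\ell_2(P)$ be a unit eigenvector of $\rho(g_{11})\neq1$ with eigenvalue different from $1$. Let $\chi$ be the symbol of a bounded multiplier on $L_p(\LL G)$ which extends $g\mapsto\langle\rho(g)\xi,\xi\rangle$. On the monoid generated by the four elements $g_{ij}$, the function $\chi$ is a homomorphism into the unit circle. Moreover $\chi(g_{00})=\chi(g_{01})=\chi(g_{10})=1\ne\chi(g_{11})$. This contradicts Proposition \ref{prop:obstruction}.
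\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
In case (i), no generator is almost nested, by Lemma \ref{lem:clique} with $K=S$. Hyperbolic triangle groups fall under case (i), and they satisfy no nested condition. For polygons with at least four sides, Lemma \ref{lem:cycle} with $K=S$ and Example \ref{ex:nested} show that the almost nested and the nested conditions coincide. Now apply Theorem \ref{thmC}.
\end{proof}

\end{document}
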